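\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{prop}[thm]{Proposition}
  \newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
  \newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\cK}{{\mathcal{K}}}
\newcommand{\cM}{{\mathcal{M}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\hW}{\widehat{W}}
\begin{document}
\title[Finite type invariants of Seifert matrices]
{Finite type invariants of Seifert matrices with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
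We compute over the integers the graded ring of the Murakami--Ohtsuki
filtration on Seifert matrices of knots. It follows that a Vassiliev
invariant of S-equivalence, with values in any abelian group, is a
function of the Conway polynomial. This solves a problem of Conant,
Mostovoy and Stanford. We also describe the finite type invariants of
Seifert matrices of links, for any number of components and any
coefficients.
\end{abstract}
\maketitle

The invariants of V.~Vassiliev \cite{V} come from a filtration
$\cK\supset\cK_1\supset\cK_2\supset\cdots$ of the free abelian group
on knots, in which $\cK_d$ is spanned by singular knots with $d$ double
points. Taking Seifert matrices, one obtains a filtration
$$
  \cS\supset\cS_1\supset\cS_2\supset\cdots
$$
of the free abelian group on S-equivalence classes. H.~Murakami and
T.~Ohtsuki \cite{MO} proved that over $\Q$ its graded space is
$\Q[w_2,w_4,w_6,\dots]$. Thus the rational Vassiliev invariants of
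S-equivalence are the polynomials in the Conway coefficients. Their
proof uses claspers and the Kontsevich integral.

J.~Conant, J.~Mostovoy and T.~Stanford \cite{CMS} introduced an integral
logarithm of the Conway polynomial. They showed that its coefficients
$pc_{2m}$ give all the \emph{additive} Vassiliev invariants of
S-equivalence with values in a group \emph{without $2$-torsion}. They
also found that for $m\ge2$ the degree of $pc_{2m}$ drops to $2m-1$
modulo $2$; a related parity theorem is due to Y.~Ohyama and Y.~Ogushi
\cite{OO}. They asked whether all Vassiliev invariants of S-equivalence
come from the Conway polynomial \cite[Problem~4]{CMS}.

In this paper we determine the ring $\bigoplus_d\cS_d/\cS_{d+1}$ and the
groups $\cS/\cS_d$ over $\Z$, and answer this question affirmatively.
We then turn to links. The theorem of Murakami and Ohtsuki extends to any
number of components, but there are new invariants with torsion
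coefficients. Those with values in $\Z/p$ classify the Alexander matrix
over $\Z_p[[t-1]]$.

Our proofs work directly with matrices. The expansion into chains in
Lemma~\ref{lem:gen} is an integral relative of the cycle decomposition
of intersection matrices of D.~Bar-Natan and S.~Garoufalidis \cite{BG}.
For links we use J.~Levine's factorization of the Conway polynomial
\cite{L}, in the form given by T.~Tsukamoto and A.~Yasuhara \cite{TY}.

\section{Statement of the results}

For $r\ge0$ let $\cM(r)$ consist of the square integer matrices $M$ for
which the cokernel of $M-M^T$ is free of rank $r$. These are the Seifert
matrices of connected Seifert surfaces of $(r+1)$-component links.
Suppose that the $j$th row and the $j$th column of $M$ together contain
only one non-zero entry, and that it is $\pm1$ in position $(i,j)$ or
$(j,i)$ with $i\ne j$. Then we may \emph{cancel} the pair $i,j$ by
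deleting these two rows and columns. S-equivalence is generated by
cancellations and integral congruences. (A congruence clears the rest of
the $i$th row or column, so this agrees with \cite{MO}.)

Let $\cS(r)$ be the free abelian group on the S-equivalence classes
$[M]$. For symmetric integer matrices $X_1,\dots,X_d$ put
\begin{equation}\label{eq:br}
  [M;X_1,\dots,X_d]=\sum_{I\subset\{1,\dots,d\}}(-1)^{d-|I|}
  \Bigl[M+\sum_{k\in I}X_k\Bigr].
\end{equation}
As in \cite{MO}, $\cS_d(r)$ is spanned by those brackets in which each
$X_k$ is a diagonal matrix unit $E_{ii}$. A finite type invariant of
degree at most $d$ with values in an abelian group $A$ is a homomorphism
$\cS(r)/\cS_{d+1}(r)\to A$. We write $\cS=\cS(0)$; it is a filtered ring
under block sum.

\begin{thm}\label{thm:main}
There is an isomorphism of graded rings
$$
  \bigoplus_{d=0}^{\infty}\cS_d/\cS_{d+1}\cong
  \frac{\Z[w_2,w_3,w_4,w_5,\dots]}
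  {(2w_{2m-1},\ w_{2m-1}w_{2n}-w_{2m}w_{2n-1}\ :\ m,n\ge2)},
  \qquad \deg w_n=n.
$$
\end{thm}

\begin{rem}
Tensoring with $\Q$ gives \cite[main theorem]{MO}. For $d=2,\dots,7$ the
group $\cS_d/\cS_{d+1}$ is $\Z$, $\Z/2$, $\Z^2$, $(\Z/2)^2$,
$\Z^3\oplus\Z/2$, $(\Z/2)^4$.
\end{rem}

The Conway polynomial of $M\in\cM(r)$ is
$$
  \nabla_M=\det(t^{1/2}M-t^{-1/2}M^T)=c_rz^r+c_{r+2}z^{r+2}+\cdots,
  \qquad z=t^{1/2}-t^{-1/2}.
$$
For a knot, define integers $e_m$ by
$\nabla=\prod_{m\ge1}(1-(-z^2)^m)^{e_m}$. This is a variant of the
logarithm of \cite{CMS}. For a finitely supported sequence $\alpha$ of
non-negative integers put
$$
  \binom e\alpha=\prod_m\binom{e_m}{\alpha_m},\qquad
  |\alpha|=2\alpha_1+\sum_{m\ge2}(2m-1)\alpha_m,\qquad
  \|\alpha\|=\sum_{m\ge1}2m\alpha_m .
$$

\begin{cor}\label{cor:knot}
Let $A$ be any abelian group. The $A$-valued Vassiliev knot invariants
of degree at most $d$ which depend only on the S-equivalence class are
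exactly the sums
$$
  \sum_{|\alpha|\le d}\binom e\alpha a_\alpha,\qquad a_\alpha\in A,
  \qquad 2^{d+1-|\alpha|}a_\alpha=0\ \text{ whenever }\|\alpha\|>d .
$$
The coefficients $a_\alpha$ are unique. In particular every such
invariant is a function of the Conway polynomial.
\end{cor}

Next we consider links. Put
$U=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, let $\Z_p$
be the $p$-adic integers, and let $Q^*$ be the transpose of $Q$ with $t$
replaced by $t^{-1}$.

\begin{thm}\label{thm:link}
Let $r\ge1$.

\textup{(1)} Give $c_n$ weight $n$. The monomials in
$c_r,c_{r+2},\dots$ of weight at most $d$ form a basis of the $\Q$-valued
invariants of degree at most $d$ on $\cS(r)$. Hence, as graded vector
spaces,
$$
  \bigoplus_{d=0}^\infty\bigl(\cS_d(r)/\cS_{d+1}(r)\bigr)\otimes\Q
  \cong\Q[w_r,w_{r+2},w_{r+4},\dots].
$$

\textup{(2)} For a prime $p$ and $M,M'\in\cM(r)$ the following are
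equivalent.
\begin{itemize}
\item[(a)] All finite type invariants with values in $\Z/p$ agree on $M$
and $M'$.
\item[(b)] All finite type invariants with values in finite abelian
$p$-groups agree on $M$ and $M'$.
\item[(c)] After taking block sums of $M$ and $M'$ with suitable numbers
of copies of $U$, there is a square matrix $Q$ over $\Z_p[[t-1]]$ with
$$
  tM'-M'^T=Q(tM-M^T)Q^*,\qquad \det(QQ^*)=1 .
$$
\end{itemize}
\end{thm}

\begin{cor}\label{cor:link}
All $A$-valued finite type invariants on $\cS(r)$ are functions of the
Conway polynomial if and only if $r=0$, or $r=1$ and $A$ has no element
of order two, or $A$ is torsion-free.
\end{cor}

Proposition~\ref{prop:pres} gives a presentation of $\cS(r)/\cS_d(r)$
for all $r$ and $d$. For $r\ge1$ we do not have a closed formula for its
torsion subgroup.

\section{Bordered matrices and chains}

In this section we introduce an auxiliary filtered ring, equal to $\cS$
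when $r=0$, and find generators for its graded ring.

A \emph{handle} is a pair of basis vectors $a,b$ carrying the block
$U=ab^T$. If one of $a,b$ occurs in no other term of the matrix, the
handle can be cancelled, whatever is attached to the other. This amounts
to putting $a=b=0$. We write $\xi\cdot\eta=\xi\eta^T+\eta\xi^T$. An
\emph{edge} is a matrix $\xi\xi^T$ or $\xi\cdot\eta$, where $\xi\ne\eta$
are basis vectors.

\begin{lem}\label{lem:geom}
The group $\cS_d(r)$ contains all the brackets \eqref{eq:br}. It is the
image of the $d$th term $\cK_d$ of the Vassiliev filtration for
$(r+1)$-component links.
\end{lem}

\begin{proof}
We have $[M;X+X',\dots]=[M;X,\dots]+[M+X;X',\dots]$ and
$[M;-X,\dots]=-[M-X;X,\dots]$. So the span of all the brackets is
unchanged if the $X_k$ are restricted to a set generating the group of
symmetric matrices, such as the edges or the matrices $vv^T$. Adding $d$
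handles $(a_k,b_k)$ and putting $v_k'=v_k+a_k$, we have
\begin{equation}\label{eq:stab}
  [M;v_1v_1^T,\dots,v_dv_d^T]
  =[M\oplus U^{\oplus d};v_1'v_1'^T,\dots,v_d'v_d'^T],
\end{equation}
since the new handles cancel in every term. The $v_k'$ are part of a
basis, which proves the first assertion.

Apply Seifert's algorithm to a connected diagram of a singular link. The
two resolutions of a double point differ by a full twist in a band, which
changes the Seifert matrix by a fixed symmetric matrix. So $\cK_d$ maps
into $\cS_d(r)$. Conversely, after a congruence, all the matrices with a
given $M-M^T$ are realized by disks with bands, the bands giving the
basis. Adding an edge is realized by a full twist of a band or by passing
one band through another. We can perform $d$ such changes in disjoint
balls, and an alternating sum over $d$ disjoint sets of crossing changes
lies in $\cK_d$.
\end{proof}

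Fix $r$. A \emph{bordered matrix} is an integer matrix
$$
  M=\begin{pmatrix}\Lambda&N^T\\N&V\end{pmatrix},\qquad
  \Lambda=\Lambda^T\text{ of size }r,\qquad
  J=V-V^T\text{ unimodular of size }2g .
$$
Its first $r$ basis vectors are denoted by $\ell_1,\dots,\ell_r$.
\emph{Bordered equivalence} is generated by congruences by matrices
$I_r\oplus P$ and by cancellations of pairs $i,j>r$. The classes form a
commutative monoid: to multiply $M$ and $M'$, take $\Lambda+\Lambda'$,
$V\oplus V'$, and $N$ stacked on $N'$. Its unit is the zero matrix $0_r$.
Let $\cB=\cB(r)$ be the monoid ring, and let $\cB_d$ be spanned by the
brackets \eqref{eq:br} with arbitrary symmetric $X_k$. Then
$\cB_d\cB_{d'}\subset\cB_{d+d'}$, and $\cB(0)=\cS$ as filtered rings by
Lemma~\ref{lem:geom}. Until the end of Section~\ref{sec:knot}, brackets
are taken in $\cB$.

Put $u=t-1$ and $\bar u=t^{-1}-1$, so that $z^2=u+\bar u=-u\bar u$. The
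fixed ring of the involution $u\mapsto\bar u$ of $\Z[[u]]$ is
$\Z[[z^2]]$. The matrix $W=(tV-V^T)/u$ is hermitian, that is, $W^*=W$,
and $W^{-1}=u(J+uV)^{-1}$ has entries in $u\Z[[u]]$. We define
\begin{equation}\label{eq:theta}
  \theta(M)=(\Delta,B)=\bigl(z^{2g}\det W,\ \Lambda-N^*W^{-1}N\bigr).
\end{equation}
Then $\Delta=\nabla_V$ and $\nabla_M=z^r\Delta\det B$, as in \cite{TY}.

The pair $\theta$ is invariant under bordered equivalence. This is clear
for congruences. The $2\times2$ block of $W$ on a cancelling pair $i,j$
has determinant $z^{-2}$, and the $(i,i)$-entry of its inverse is $0$, so
taking its Schur complement just deletes the pair. Thus $\theta$ is a
monoid homomorphism to the group
$$
  G=(1+z^2\Z[[z^2]])\times
  \{\text{hermitian $r\times r$ matrices over }\Z[[u]]\},
$$
whose second factor is additive. The formulas for $W^{-1}$ and
$\Delta=t^{-g}\det(J+uV)$ give the following.

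\begin{lem}\label{lem:deg}
For fixed $J$, the coefficient of $u^n$ is a polynomial in the entries of
$M$, of degree at most $n$ in the case of $\Delta$ and $\log\Delta$, and
of degree at most $n+1$ in the case of $B$. Hence it vanishes on
$\cB_{n+1}$ and on $\cB_{n+2}$ respectively.\qed
\end{lem}

Now put $V_h=\sum_{k=1}^ha_kb_k^T+\sum_{k=1}^{h-1}b_k\cdot a_{k+1}$. We
call the following bordered matrices \emph{chains}.
$$
\begin{array}{l|c|c}
  \text{chain}&\Delta&B\\ \hline
  C_h=V_h+b_h\cdot a_1&(1-u^h)(1-\bar u^h)&0\\
  T_h=V_h+a_1a_1^T+b_hb_h^T&1-(-z^2)^h&0\\
  D^i_h=V_h+\ell_i\cdot a_1+b_hb_h^T&1&(-z^2)^hE_{ii}\\
  L^{ij}_h=V_h+\ell_i\cdot a_1+b_h\cdot\ell_j&1&u^hE_{ij}+\bar u^hE_{ji}
\end{array}
$$
Here $i\le j$ and $h\ge1$, with $h\ge2$ for $C_h$. We also include
$D_0^i=\ell_i\ell_i^T$ and, for $i<j$, $L_0^{ij}=\ell_i\cdot\ell_j$. To
verify the table, list the $a_k$ before the $b_k$. For $V_h$ we have
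$$
  W=\begin{pmatrix}0&\Sigma-\bar u^{-1}I\\ \Sigma^T-u^{-1}I&0\end{pmatrix},
  \qquad \Sigma=\sum_kE_{k+1,k}.
$$
So $\Delta=1$, and the block of $W^{-1}$ on $a_1,b_h$ is
$-\left(\begin{smallmatrix}0&u^h\\ \bar u^h&0\end{smallmatrix}\right)$.
Each entry of the table is now a $2\times2$ computation.

The chain $C_h$ has $h$ edges and the others have $h+1$. If any edge is
omitted, the handles cancel one after another, starting from the gap, and
leave $0_r$. So for a chain $Y$ with edges $X_1,\dots,X_d$ we have
\begin{equation}\label{eq:chain}
  [Y]-1=[0_r\oplus U^{\oplus h};X_1,\dots,X_d]\in\cB_d .
\end{equation}
We denote its class in $\cB_d/\cB_{d+1}$ by $\cl Y$.

\begin{lem}\label{lem:gen}
The ring $\gr\cB=\bigoplus_d\cB_d/\cB_{d+1}$ is generated by the classes
of chains.
\end{lem}

\begin{proof}
Modulo $\cB_{d+1}$, the bracket $[M;X_1,\dots,X_d]$ depends on $M$ only
through $J$, and it is additive in each $X_k$. We may therefore take
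$X_k=v_kv_k^T$, with $v_k=(\rho_k,y_k)\in\Z^r\oplus\Z^{2g}$. Put
$\omega(y,y')=y'^TJ^{-1}y$. This unimodular alternating form is respected
by congruences, and $\omega(a,b)=1$ on a handle.

We claim that the class depends only on the $\rho_k$ and the numbers
$n_{jk}=\omega(y_j,y_k)$. Apply \eqref{eq:stab}, which also holds in
$\cB$. The vectors $y_k+a_k$ and $b_k$ have the unimodular Gram matrix
$\left(\begin{smallmatrix}(n_{jk})&I\\-I&0\end{smallmatrix}\right)$.
Together with a symplectic basis of their orthogonal complement they form
a basis. In this basis we may take $M$ to be the block sum of $0_r$, a
matrix depending only on $(n_{jk})$, and $g$ handles not involved in any
$X_k$. Cancelling these handles proves the claim.

So we may realize the $n_{jk}$ as we like. For each $j<k$ take $|n_{jk}|$
separate handles. Assign their vectors $a$ to $j$ and $b$ to $k$ if
$n_{jk}>0$, and the other way round if $n_{jk}<0$. Let $y_k$ be the sum
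of the vectors assigned to $k$, and let $M$ be the block sum of $0_r$ and
these handles. Expand each $v_kv_k^T$ into edges. We obtain an integral
combination of brackets of $d$ edges, in which no handle vector occurs in
two edges and no edge joins the two vectors of a handle.

A handle meeting no edge can be cancelled. If a handle meets exactly one
edge, cancelling it shows that this edge has no effect, so the bracket is
zero. Otherwise every handle vector lies on exactly one edge. Then the
handles form cycles and paths, and each end $\xi$ of a path carries an
edge $\xi\xi^T$ or $\xi\cdot\ell_i$. There may also be edges involving
only the $\ell_i$. The substitution $(a,b)\mapsto(b,-a)$ preserves $J$,
so we can orient the handles coherently at the cost of a sign. The
bracket is then a product of classes of chains.
\end{proof}

The chains $T_m$ and $D_m^i$ lie deeper in the filtration than
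\eqref{eq:chain} suggests.

\begin{lem}\label{lem:rel}
\textup{(1)} For $m\ge1$ we have $[D^i_m]-1\in\cB_{2m}$, with class
$\pm\cl{L^{ii}_{2m-1}}$. For $m\ge2$ we have $[T_m]-1\in\cB_{2m-1}$, with
class $\pm\cl{C_{2m-1}}$.

\textup{(2)} For odd $h$ we have $2\cl{C_h}=0$ and $2\cl{L_h^{ii}}=0$.

\textup{(3)} We have $\cl{C_2}=\pm2\cl{T_1}$.
\end{lem}

\begin{proof}
(1) The matrix in question is $V_m+b_mb_m^T+X$, with $X=\ell_i\cdot a_1$
or $X=a_1a_1^T$. Introduce new basis vectors $a_k',b_k'$ for $k<m$, put
$a_m'=-b_m$, and add
$$
  \sum_{k<m}(a_k'b_k'^T+b_k'\cdot a_{k+1}').
$$
The class is unchanged, since the new handles cancel in the order
$k=1,2,\dots$. Put $a_k''=a_k-a_k'$ for $k\le m$ and $b_k''=b_k+b_k'$ for
$k<m$. The enlarged matrix equals
$$
  \sum_{k\le m}a_k''b_k^T+\sum_{k<m}a_k'b_k''^T
  +\sum_{k<m}(b_k\cdot a_{k+1}''+b_k''\cdot a_{k+1}')+X .
$$
Use the basis $a_k'',b_k$ $(k\le m)$, $a_k',b_k''$ $(k<m)$. Apart from
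$X$, the matrix is then a path of $2m-1$ handles joined by $2m-2$ edges
(up to sign). Its free ends are $a_1''$ and $a_1'$, and $a_1=a_1''+a_1'$.

If $X=\ell_i\cdot a_1''+\ell_i\cdot a_1'$, the argument for
\eqref{eq:chain} expresses $[D_m^i]-1$ as the bracket of $2m$ edges, and
its class is $\pm\cl{L_{2m-1}^{ii}}$. If $X=a_1a_1^T$, the same argument
expresses $[T_m]-1$ as the bracket of the $2m-2$ edges and $X$. Expand
$X=a_1''\cdot a_1'+a_1''a_1''^T+a_1'a_1'^T$. The first term gives
$\pm\cl{C_{2m-1}}$. Each of the others leaves a handle meeting exactly
one edge, and gives zero.

(2) The map $a_k\mapsto b_{h+1-k}$, $b_k\mapsto-a_{h+1-k}$ preserves $J$.
It permutes the edges and changes the signs of exactly $h$ of them.

(3) By the claim in the proof of Lemma~\ref{lem:gen}, the choices
$(v_1,v_2)=(2a_1,b_1)$ and $(v_1,v_2)=(a_1+a_2,b_1+b_2)$ give the same
class. Expanding both, we get $4\cl{T_1}=2\cl{T_1}\pm\cl{C_2}$.
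\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:knot}

In this section we compute $\cB/\cB_d$ for every $r$. Let $\cP$ be the
polynomial ring over $\Z$ with one variable $x_Y$ for each chain $Y$ in
the following table, which also assigns two weights to $Y$.
$$
\begin{array}{c|c|c|c|c|c}
  Y&T_1&T_m\ (m\ge2)&D_0^i&D_m^i\ (m\ge1)&L_h^{ij}\ (i<j,\ h\ge0)\\ \hline
  |Y|&2&2m-1&1&2m&h+1\\
  \|Y\|&2&2m&1&2m+1&h+1
\end{array}
$$
Give $x_Y$ weight $|Y|$ and $2x_Y$ weight $\|Y\|$, and let $\cP_d$ be the
ideal spanned by the products of these elements of total weight at least
$d$. For a monomial $x^\alpha$ put $|\alpha|=\sum\alpha_Y|Y|$ and
$\|\alpha\|=\sum\alpha_Y\|Y\|$. Since $\|Y\|-|Y|$ is $0$ or $1$, we have
\begin{equation}\label{eq:P}
  \cP/\cP_{d+1}=\bigoplus_{\|\alpha\|\le d}\Z\,x^\alpha\ \oplus
  \bigoplus_{|\alpha|\le d<\|\alpha\|}(\Z/2^{d+1-|\alpha|})\,x^\alpha .
\end{equation}
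Define a ring homomorphism $\iota:\cP\to\cB$ by $\iota(x_Y)=[Y]-1$. By
\eqref{eq:chain} and Lemma~\ref{lem:rel}\,(1),\,(2) it takes $\cP_d$ into
$\cB_d$.

\begin{thm}\label{thm:bord}
The map $\iota:\cP/\cP_d\to\cB/\cB_d$ is an isomorphism for every $d$.
\end{thm}

We begin by showing that even the map of graded rings is onto.

\begin{proof}[Surjectivity]
We use induction on the degree. By Lemma~\ref{lem:rel}\,(1),
$\cl{T_h}=0$ for $h\ge3$ and $\cl{D_h^i}=0$ for $h\ge2$. By
Lemmas~\ref{lem:gen} and~\ref{lem:rel}, it remains to treat
$\cl{C_{2m}}$ for $m\ge2$ and $\cl{L_{2m}^{ii}}$ for $m\ge1$.

In $\gr\cB(0)$, the class of $2([T_m]-1)$ in degree $2m$ is
$n\cl{C_{2m}}$, for some $n\in\Z$, plus a combination of products of
classes of lower degree. The coefficient of $u^{2m}$ in $\log\Delta$
vanishes on $\cB_{2m+1}$ by Lemma~\ref{lem:deg}. It vanishes on $\cB_1^2$
because it is additive. Its value is $\pm1$ on $T_m$ and $-2$ on
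$C_{2m}$. Hence $n=\pm1$.

Similarly, in $\gr\cB(1)$ the class of $2([D_m^1]-1)$ in degree $2m+1$ is
$n\cl{L_{2m}^{11}}$ plus a combination of $\cl{C_{2m+1}}$, $\cl{T_{2m}}$
and products. The coefficient of $u^{2m}$ in $B$ kills the latter terms
and $\cB_{2m+2}$. Its value is $\pm1$ on $D_m^1$ and $2$ on
$L_{2m}^{11}$. Again $n=\pm1$.

These relations pass to $\cB(r)$ by adjoining zero rows and columns to
the border. They show that the remaining generators lie in the image.
\end{proof}

Next we construct the inverse of $\iota$.

\begin{proof}[Injectivity]
By the table of chains, every $\theta\in G$ is uniquely a $u$-adically
convergent product $\prod_Y\theta(Y)^{e_Y}$ with $e_Y\in\Z$, where $Y$
runs over the variables of $\cP$. Each $e_Y$ is a rational polynomial in
finitely many coefficients of $\theta$. Put
$$
  Z(\theta)=\prod_Y(1+x_Y)^{e_Y}
  =\sum_{|\alpha|<d}\binom e\alpha x^\alpha\ \in\cP/\cP_d .
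$$
Then $[M]\mapsto Z(\theta(M))$ defines a ring homomorphism
$\zeta:\cB\to\cP/\cP_d$, and $\zeta\circ\iota$ is the projection. By
Lemma~\ref{lem:deg}, the finitely many integers $\binom e\alpha$ above
are, for fixed $J$, polynomials in the entries of $M$ whose degrees are
bounded independently of $J$ and its size. So $\zeta(\cB_n)=0$ for some
$n\ge d$. The surjectivity on graded rings gives
$\cB_d=\iota(\cP_d)+\cB_n$. Hence $\zeta(\cB_d)=0$, and $\zeta$ induces
the inverse of $\iota$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:knot}]
Let $r=0$ and write $x_m$ for $x_{T_m}$. The corollary follows from
Lemma~\ref{lem:geom}, \eqref{eq:P} and the formula for $Z$.

For the theorem, send $w_2$, $w_{2m-1}$, $w_{2m}$ $(m\ge2)$ to the
classes of $x_1$, $x_m$, $2x_m$ in the corresponding degrees of $\gr\cP$.
The stated relations hold. Each monomial $x^\alpha$ contributes to
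$\gr\cP$ a summand $\Z/2$ in every degree $d$ with
$|\alpha|\le d<\|\alpha\|$, and a summand $\Z$ in degree $d=\|\alpha\|$.
It is generated by $2^{d-|\alpha|}x^\alpha$. The monomials in the $w_n$
which map to this generator are all identified by the binomial relations.
If $d<\|\alpha\|$, they contain a variable of odd degree and so are
killed by $2$. Hence the map is an isomorphism.
\end{proof}

\section{Proof of Theorem~\ref{thm:link}}

In this section we pass from bordered equivalence to S-equivalence. Let
$\Bbbk$ be $\Z$ or $\Z_p$, put $R=\Bbbk[[u]]$, and define $G(\Bbbk)$ in
the same way as $G=G(\Z)$. We consider two moves on $G(\Bbbk)$:
\begin{align}
  (\Delta,B)&\mapsto\bigl(\Delta/\det(PP^*),\ PBP^*\bigr),\tag{I}\\
  (\Delta,B)&\mapsto\bigl(\Delta\det(I+HB),\ B(I+HB)^{-1}\bigr).\tag{II}
\end{align}
Here $P$ and $H$ are $r\times r$ matrices over $R$, $H$ is hermitian, and
$\det P\equiv\pm1$ and $H\equiv0$ modulo $u$. Both moves preserve
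$\Delta\det B$, and (II) adds $H$ to $B^{-1}$ when $\det B\ne0$. They
define an action of a semidirect product $\Gamma(\Bbbk)$, each element of
which is a move (I) followed by a move (II). The action commutes with
reduction modulo $u^n$ and modulo $(p^n,u^n)$. The group $\Gamma(\Z_p)$
is compact. The subgroup $\Gamma(\Z)$ is dense in it, because
$SL_r(\Z)\to SL_r(\Z/p^n)$ is onto.

A hermitian matrix $W$ over $u^{-1}R$ is called \emph{regular} if
$\det(uW)\equiv1$ modulo $u$. A \emph{form} is a hermitian matrix
$\hW=\left(\begin{smallmatrix}\Lambda&N^*\\N&W\end{smallmatrix}\right)$
with $\Lambda$ of size $r$, with $\Lambda,N$ over $R$, and with $W$
regular. For a bordered matrix $M$, the matrix $(tM-M^T)/u$ is a form. We
define $\theta(\hW)=(\Delta,B)$ by \eqref{eq:theta}. A unipotent
congruence over $R$ takes $\hW$ to $B\oplus W$.

\begin{lem}\label{lem:move}
Let $\hW$ and $\hW'=Q\hW Q^*$ be forms, where $Q$ is a matrix over $R$
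with $\det(QQ^*)=1$. Let
$\left(\begin{smallmatrix}S\\X\end{smallmatrix}\right)$ be the first $r$
columns of $Q^{-1}$. Then $\theta(\hW')$ is obtained from $\theta(\hW)$
by \textup{(I)} with $P^{-1}=S-N^*W^{-1}X$, followed by \textup{(II)}
with $H=X^*W^{-1}X$.
\end{lem}

\begin{proof}
Multiplying by $u$ gives $Q(0_r\oplus J)Q^T\equiv0_r\oplus J'$ modulo
$u$, where $\det J=\det J'=1$. So $Q$ is block lower triangular modulo
$u$ and $\det S\equiv\pm1$. Thus $P$ and $H$ are as required in the
moves.

Suppose that $\det B\ne0$. Then $B'^{-1}$ is the upper left block of
$Q^{*-1}\hW^{-1}Q^{-1}$, and block inversion of $\hW$ gives
$$
  B'^{-1}=(S-N^*W^{-1}X)^*B^{-1}(S-N^*W^{-1}X)+X^*W^{-1}X .
$$
Since also $\Delta'\det B'=\Delta\det B$, the lemma follows in this case.
In general, replace $\Lambda$ by $\Lambda+z^{2n}I$, change $\hW'$
accordingly, and let $n\to\infty$.
\end{proof}

\begin{prop}\label{prop:pres}
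The map $\iota$ identifies $\cS(r)/\cS_d(r)$ with the quotient of the
finitely generated group $\cP/\cP_d$ by the subgroup spanned by the
elements $Z(\gamma\theta)-Z(\theta)$, for $\gamma\in\Gamma(\Z)$ and
$\theta\in G$.
\end{prop}

\begin{proof}
Every matrix in $\cM(r)$ is congruent to a bordered one. Every
cancellation is also congruent to a bordered one: first make the reduced
matrix bordered, and then use the $j$th row and column to make the $i$th
row and column agree outside the pair $i,j$. So $\cS(r)$ is the quotient
of $\cB$ by the differences of congruent bordered matrices, and
$\cS_d(r)$ is the image of $\cB_d$. By Theorem~\ref{thm:bord} and
Lemma~\ref{lem:move}, these differences are among the stated relations.

For the converse, choose $n\ge1$ such that $Z(\theta)$ depends only on
$\theta$ modulo $u^n$. Changing the sign of the last edge of $T_m$ gives
$\Delta=1+(-z^2)^m$, and doing so for $D_h^i$ or $L_h^{ij}$ changes the
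sign of $B$. Taking products, we can therefore realize every element of
$G$ modulo $u^n$ by a bordered matrix. A move (I) with $P\in GL_r(\Z)$ is
then realized by $Q=P\oplus I$.

It remains to treat $\gamma$ given by $P$ and $H$ with $P\equiv I$ modulo
$u$. Given $\theta=(\Delta,B)$, use a border of size $2r$ to realize
$$
  \left(\Delta,\begin{pmatrix}B&P^{-1}-I\\(P^{-1}-I)^*&-H\end{pmatrix}\right)
$$
modulo $u^n$. The realizing matrix has blocks $\Lambda\oplus0_r$,
$(N\ X)$ and $V$. The bordered matrix with blocks $\Lambda,N,V$ realizes
$\theta$, and $I-N^TW^{-1}X\equiv P^{-1}$ and $X^TW^{-1}X\equiv H$, all
modulo $u^n$. By Lemma~\ref{lem:move}, its image under the integral
congruence with
$Q^{-1}=\left(\begin{smallmatrix}I&0\\X&I\end{smallmatrix}\right)$
realizes $\gamma\theta$ modulo $u^n$.
\end{proof}

Thus every finite type invariant on $\cS(r)$ has the form
$\phi\circ\theta$, where $\phi=\sum\binom e\alpha a_\alpha$ is a finite
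sum and is a $\Gamma(\Z)$-invariant function on $G$.

\begin{proof}[Proof of Theorem~\ref{thm:link}\,(1)]
For a rational invariant, $\phi$ is a polynomial in finitely many
coefficients of $(\Delta,B)$. Since $SL_r(\Z)$ is Zariski dense in
$SL_r(\R)$, invariance under (I) persists for real $(\Delta,B)$ and real
$P$ with $\det P\equiv1$ modulo $u$. Suppose that the constant term of
$B$ is positive definite. Then a unipotent $P$ makes $B$ diagonal, and
the diagonal entries and $\Delta$ have square roots in $\R[[z^2]]$. Using
a diagonal $P$ we obtain
$$
  \phi(\Delta,B)=\phi\bigl(1,\diag(\Delta\det B,1,\dots,1)\bigr).
$$
This polynomial identity holds on a non-empty open set, hence everywhere.
So the invariant is a polynomial in $c_r,c_{r+2},\dots$.

For fixed $M-M^T$, the coefficient $c_n$ has degree at most $n$ in the
entries of $M$. So a monomial of weight at most $d$ is an invariant of
degree at most $d$. On the other hand, by \eqref{eq:P} a rational
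invariant of degree at most $d$ is a polynomial in the $e_Y$ of weight at
most $d$, where $e_Y$ has weight $\|Y\|$. Set all the $e_Y$ equal to zero
except those of $D_m^1$ $(m\ge0)$ and $D_0^2,\dots,D_0^r$. Then
$$
  c_{r+2m}=(-1)^m\,e_{D_m^1}\,e_{D_0^2}\cdots e_{D_0^r},
$$
which has weight $r+2m$. Distinct monomials in the $c_n$ become distinct
monomials in the $e_Y$, and weights are preserved. Hence they are
linearly independent, and only those of weight at most $d$ occur in an
invariant of degree at most $d$.
\end{proof}

For the second part we need two elementary facts. If a hermitian matrix
$H$ over $R$ vanishes modulo $u^n$ with $n\ge1$, then
\begin{equation}\label{eq:trace}
  H=F+F^*\quad\text{for some }F\equiv0\bmod u^{\max(1,n-1)}.
\end{equation}
Indeed we can take $F$ upper triangular and use
$z^{2m}=uz^{2m-2}+\bar uz^{2m-2}$ on the diagonal. Also,
\begin{equation}\label{eq:norm}
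  \delta\bar\delta=1+(a-a^2+2b)z^2+\cdots\quad\text{for }
  \delta=\pm(1+au+bu^2+\cdots)\in R,
\end{equation}
and this coefficient of $z^2$ is even.

\begin{lem}\label{lem:reg}
Let $\Bbbk=\Z_p$. Regular matrices of the same size and the same
determinant are congruent over $R$.
\end{lem}

\begin{proof}
For a matrix $F$ over $R$, the congruence by $I+FW^{-1}$ takes $W$ to
$$
  W+F+F^*+FW^{-1}F^* .
$$
If $W'\equiv W$ modulo $u^n$ with $n\ge1$, applying \eqref{eq:trace} to
$W'-W$ improves the agreement to $u^{n+1}$. The successive congruences
converge. So regular matrices which agree modulo $u$ are congruent.

Write $W\equiv u^{-1}J+V$ modulo $u$, with $J,V$ constant. Since $W$ is
hermitian, $V-V^T=J$. We may assume that $J$ is the standard symplectic
matrix. A constant $F$ changes $V$ by $F+F^T$, which finishes the proof
for odd $p$.

For $p=2$, the class of $W$ depends only on the quadratic form $x^TVx$
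modulo $2$. By Arf's classification and the surjectivity of
$Sp_{2g}(\Z)\to Sp_{2g}(\Z/2)$, the matrix $W$ is congruent to that of
$U^{\oplus g}$ or of $U^{\oplus(g-1)}\oplus T_1$. These have $\Delta=1$
and $\Delta=1+z^2$. By \eqref{eq:norm}, the parity of the coefficient of
$z^2$ in $z^{2g}\det W$ tells which case occurs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:link}\,(2)]
We may assume that $M$ and $M'$ are bordered. We compare (a), (b) and (c)
with the condition
\begin{itemize}
\item[(d)] $\theta(M)$ and $\theta(M')$ lie in the same orbit of
$\Gamma(\Z_p)$.
\end{itemize}
Clearly (b) implies (a), and (c) implies (d) by Lemma~\ref{lem:move}.

Assume (a). Let $\chi_n:G\to\Z/p$ be the characteristic function of the
set of elements congruent modulo $(p^n,u^n)$ to a point of the orbit of
$\theta(M)$. It is $\Gamma(\Z)$-invariant, so $\chi_n\circ\theta$ is an
invariant of S-equivalence. It depends on finitely many coefficients
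modulo $p^n$. By Lucas's theorem it is a $\Z/p$-linear combination of
products of binomial coefficients in them, so it has finite type by
Lemma~\ref{lem:deg}. Thus $\chi_n(\theta(M'))=1$ for all $n$. Since the
orbit is compact, (d) follows.

Assume (d). The $\binom e\alpha$ are integer-valued polynomials. So for
an invariant with values in a finite $p$-group, $\phi(\theta)$ depends
only on $\theta$ modulo some $(p^n,u^n)$. The density of $\Gamma(\Z)$ in
$\Gamma(\Z_p)$ now gives (b).

Finally we deduce (c) from (d). Let $P$ and $H$ take $\theta(M)$ to
$\theta(M')$. Add handles so that the sizes agree, with at least $r$ new
handles in $M$, and let $\hW,\hW'$ be the resulting forms. On $r$ of the
new handles, $W^{-1}$ is
$-\left(\begin{smallmatrix}0&uI\\ \bar uI&0\end{smallmatrix}\right)$.
Write $H=F+F^*$ by \eqref{eq:trace}. Let $X$ be
$\left(\begin{smallmatrix}I\\-F/u\end{smallmatrix}\right)$ on these
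handles and zero elsewhere. Then $X^*W^{-1}X=H$ and $N^*W^{-1}X=0$. Put
$$
  Q^{-1}=\begin{pmatrix}P^{-1}&0\\X&\diag(\det P,1,\dots,1)\end{pmatrix}.
$$
By Lemma~\ref{lem:move}, the forms $Q\hW Q^*$ and $\hW'$ have the same
value of $\theta$. So they are unipotently congruent to $B'\oplus W''$
and $B'\oplus W'$, with $\det W''=\det W'$. Lemma~\ref{lem:reg} gives
$Q'$ with $W'=Q'W''Q'^*$, and necessarily $\det(Q'Q'^*)=1$. This proves
(c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:link}]
The case $r=0$ is Corollary~\ref{cor:knot}. Let $r\ge1$ and
$\nabla_M=\nabla_{M'}$. By Theorem~\ref{thm:link}\,(1), $[M]-[M']$ has
finite order in the finitely generated group $\cS(r)/\cS_d(r)$. If $r=1$
and $p$ is odd, the move (I) with $P=\sqrt\Delta\in\Z_p[[z^2]]$ takes
$(\Delta,B)$ to $(1,\nabla/z)$. So (d) and hence (b) hold for all odd
$p$, and the order is a power of $2$. This proves sufficiency.

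For necessity we use matrices with $\nabla=0$. If $r\ge2$, the matrices
$0_r$ and $E_{11}$ violate (d) for every $p$, because the moves preserve
the condition $B=0$. If $r=1$, the bordered matrices $0_1$ and $T_1$ have
$\theta=(1,0)$ and $\theta=(1+z^2,0)$, and violate (d) for $p=2$ by
\eqref{eq:norm}. In both cases a $\Z/p$-valued finite type invariant
separates them. It gives an $A$-valued one whenever $A$ has an element of
order $p$.
\end{proof}

\end{document}
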